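\documentclass[prb,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Z}{\mathbb{Z}_2}
\newcommand{\Hp}{H_{\textrm{PXP}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}
\title{Subharmonic Fidelity Revival with Complete N\'eel Exchange in a Driven PXP Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A periodic modulation of the chemical potential makes the PXP chain oscillate between its two N\'eel states at half the driving frequency. In existing analytic treatments the exchange is carried out by the static quantum many-body scars, and it inherits their imperfection. We prove that this limitation can be removed without adding any term to the Hamiltonian. On every ring of even length, a square pulse drive that switches between any two prescribed chemical potentials can exchange the N\'eel states exactly. Our main result concerns the thermodynamic limit. For every $\epsilon>0$ there is a single sequence of uniform kicks, independent of the system size, such that the fidelity equals one after every even number of periods, while after every odd number each site is in the opposite N\'eel configuration with probability at least $1-\epsilon$. Pulses of finite height reproduce this response for any prescribed number of periods. The construction cuts the N\'eel state into long domains by a dilute gas of holes and moves each domain to the other sublattice. These are existence results, and we do not optimize the driving period.
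\end{abstract}
\maketitle

\section{Introduction}

The eigenstate thermalization hypothesis explains why most interacting quantum systems forget their initial state~\cite{ETH}. Systems with quantum many-body scars are an exception: a few nonthermal eigenstates allow special product states to revive many times~\cite{Serbyn}. The standard example is the PXP model of a Rydberg atom chain, in which a N\'eel state oscillates into its translated partner and back~\cite{Bernien,Turner}. The oscillation is imperfect. It can be improved by adding interactions~\cite{Choi,Deng} or by controlling the two sublattices separately~\cite{Ljubotina}. Exact Floquet scars are known for other PXP-type drives and special initial states~\cite{Mizuta,Sugiura}.

A simpler tool is a uniform modulation of the chemical potential. In experiment it prolongs the oscillation and locks it to half the driving frequency~\cite{Bluvstein}, and the favorable parameters have been mapped numerically~\cite{Hudomal,Perciavalle}. Park and Lee~\cite{Park} derived conditions for this subharmonic response under square pulses. They estimate the revival through the static transfer amplitude between the two N\'eel states, which is about $0.9658$ for twelve sites. Maskara \textit{et al.}~\cite{Maskara} showed that ideal $\pi$ kicks produce a many-body echo, with an exact revival after two periods. The echo does not determine the state after \emph{one} period, which in their drive has the occupations of a static quench. An exact exchange appears there only for a deformed model with conjectured perfect scars. To our knowledge it has remained open whether the chemical potential alone can bring the exchange arbitrarily close to perfect in a long chain.

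Known results on global control do not settle this question. Pulses around the echo generate hopping and pair creation terms~\cite{Koyluoglu}. Global fields are universal, up to reflection symmetry, for a finite open Ising chain~\cite{Hu}, but that proof starts from the ends of the chain and gives no drive independent of its length. Under translation symmetry, short-range controls are in general not universal~\cite{Kraus}.

In this paper we answer the question affirmatively. In Section~\ref{sec:2} we define the drives and state two theorems, one exact for each finite ring and one uniform in the system size. In Section~\ref{sec:3} we find a family of string operators that the drive can generate, and use them to construct both drives. In Section~\ref{sec:4} we discuss the scope of the results. The error bounds are proved in the appendices.

\section{PXP model with multi-pulse drive}\label{sec:2}

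We consider a ring of even length $L$, or the infinite chain, with the Hamiltonian
\begin{equation}
H(t)=\Hp+\Delta(t)N,\qquad \Hp=\sum_jP_{j-1}X_jP_{j+1},\qquad N=\sum_jn_j .
\end{equation}
Here $X_j$ is the Pauli $x$ matrix, $n_j=\ket{1_j}\bra{1_j}$, $P_j=1-n_j$, and the Rabi coupling is set to one. The N\'eel states $\ket{\Z}$ and $\ket{\Z'}$ have their excitations on the even and on the odd sites, respectively. Starting from $\ket{\psi(0)}=\ket{\Z}$, we follow the fidelity and the imbalance,
\begin{equation}
F(t)=|\langle\Z|\psi(t)\rangle|^2,\qquad \mathcal I(t)=\bra{\psi(t)}(n_0-n_1)\ket{\psi(t)} .
\end{equation}

We use two kinds of drive with period $T$, and write $U$ for the evolution over one period. In a \emph{square pulse drive}, $\Delta(t)$ takes only the two values $\Delta_0\pm\Delta_m$, as in Ref.~\cite{Park}, but we allow any finite number of switches per period. In a \emph{kicked drive}, $U$ is a finite product of factors $e^{-it\Hp}$ with $t\ge0$ and kicks $e^{-i\theta N}$ with $0\le\theta<2\pi$. This is the limit of a square pulse drive in which one value is zero and the other is very large. The kick $\C=e^{-i\pi N}$ satisfies~\cite{Maskara}
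\begin{equation}\label{eq:echo}
\C^2=1,\qquad \C e^{-it\Hp}\C=e^{it\Hp}.
\end{equation}
Hence the inverse of a kicked sequence is again a kicked sequence.

\begin{theorem}\label{th:1}
For every even $L\ge4$, every $\Delta_0$ and every $\Delta_m\neq0$, there is a square pulse drive with
\begin{equation}\label{eq:exact}
U\ket{\Z}=-\ket{\Z'},\qquad U\ket{\Z'}=-\ket{\Z},\qquad U^2=1 .
\end{equation}
\end{theorem}

The drive in Theorem~\ref{th:1} depends on $L$. Our main result removes this dependence. Let $\Pi_j=n_j$ for even $j$ and $\Pi_j=P_j$ for odd $j$, so that $\langle\Pi_j\rangle$ is the probability that site $j$ differs from $\ket{\Z'}$.

\begin{theorem}\label{th:2}
For every $\epsilon>0$ there are one kicked drive and a length $L_\epsilon$ such that, on the infinite chain and on every even ring with $L\ge L_\epsilon$,
\begin{equation}\label{eq:main}
U^2=1,\qquad \bra{\Z}U^\dagger\Pi_jU\ket{\Z}\le\epsilon\quad\text{for all }j .
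\end{equation}
Moreover, for every $p_0$ there is one square pulse drive with the following property on the infinite chain and on all sufficiently long even rings. At each time $pT$ with $0\le p\le p_0$, each site agrees with $\ket{\Z}$ for even $p$, and with $\ket{\Z'}$ for odd $p$, with probability at least $1-2\epsilon$.
\end{theorem}

On a ring, Equation~\ref{eq:main} gives, for all integers $p\ge0$,
\begin{equation}
F(2pT)=\mathcal I(2pT)=1,\qquad F((2p+1)T)\le\epsilon,\qquad \mathcal I((2p+1)T)\le-1+2\epsilon .
\end{equation}
The exact revival of the echo is thus retained, and the contrast of the oscillation approaches the largest value possible.

\section{Exact and asymptotic calculations on the model}\label{sec:3}

\subsection{String operators}

Let $\g$ be the complex Lie algebra generated by $\Hp$ and $N$. It is closed under taking adjoints, and its Hermitian elements are the effective Hamiltonians that pulse sequences can generate. Define
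\begin{equation}
x_j=P_{j-1}\ket{1_j}\bra{0_j}P_{j+1},\qquad S_{j,k}=x_jx_{j+2}\cdots x_{j+2k-2},\qquad G_k=\sum_jS_{j,k}.
\end{equation}
The string $S_{j,k}$ turns $2k+1$ empty sites into the word $0(10)^k$. Since $\Hp=G_1+G_1^\dagger$ and $[N,\Hp]=G_1-G_1^\dagger$, both $G_1$ and $G_1^\dagger$ lie in $\g$. We claim that, for $k<L/2$,
\begin{equation}\label{eq:recursion}
[G_1,[G_1,[G_k,G_1^\dagger]]]=\begin{cases}-6\,G_2,&k=1,\\-4\,G_{k+1},&k\ge2.\end{cases}
\end{equation}
It follows that every $G_k$ and $G_k^\dagger$ belongs to $\g$.

To prove Equation~\ref{eq:recursion}, note that all the $x_j$ commute, that $x_j^\dagger$ commutes with $x_i$ when $|i-j|\ge2$, and that
\begin{equation}
x_j^2=x_jx_{j\pm1}=x_j^\dagger x_{j\pm1}=0,\qquad x_j^\dagger x_j=Q_j\equiv P_{j-1}P_jP_{j+1}.
\end{equation}
Fix one term $x_j^\dagger$ of $G_1^\dagger$. Let $e=x_{j-1}+x_j+x_{j+1}$, and let $s$ be the sum of those strings in $G_k$ that contain at least one of these three operators. All other terms drop out of the commutators. We have
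\begin{equation}
e^2=2x_{j-1}x_{j+1},\qquad es=x_{j+1}S_{j-2k+1,k}+x_{j-1}S_{j+1,k},
\end{equation}
and therefore $e^2s=x_j^\dagger e^2=x_j^\dagger es=0$. Expanding the commutators leaves
\begin{equation}
[e,[e,[s,x_j^\dagger]]]=-2\,es\,x_j^\dagger e-e^2x_j^\dagger s .
\end{equation}
The first term is $-2esQ_j=-2es$, and its sum over $j$ is $-4G_{k+1}$. In the second term only strings containing $x_j$ survive. For $k\ge2$ they also contain $x_{j-2}$ or $x_{j+2}$, and so vanish against $e^2$. For $k=1$ the second term is $-2x_{j-1}x_{j+1}$. This proves the claim.

\subsection{Exact exchange on a ring}

On a ring the longest string operator has rank one:
\begin{equation}
G_{L/2}=\frac{L}{\sqrt2}\ket{+}\bra{\mathbf 0},\qquad \ket{+}=\frac{\ket{\Z}+\ket{\Z'}}{\sqrt2},
\end{equation}
where $\ket{\mathbf 0}$ is the empty state. Hence $h=\ket{+}\bra{\mathbf 0}+\ket{\mathbf 0}\bra{+}$ lies in $\g$. The unitary
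\begin{equation}
e^{-i\pi h}=1-2\ket{\mathbf 0}\bra{\mathbf 0}-2\ket{+}\bra{+}
\end{equation}
satisfies Equation~\ref{eq:exact}. It is a $2\pi$ pulse of the kind used in blockade gates~\cite{Jaksch}.

It remains to realize this unitary with positive waiting times. The two operators $i[\Hp+(\Delta_0\pm\Delta_m)N]$ generate the same real Lie algebra $\mathfrak k$ as $i\Hp$ and $iN$, and $ih\in\mathfrak k$. Because $\mathfrak k$ consists of anti-Hermitian matrices, $[\mathfrak k,\mathfrak k]$ is the Lie algebra of a compact group $\mathcal K$. The identity $\Hp=[N,[N,\Hp]]$ shows that $\mathfrak k=[\mathfrak k,\mathfrak k]+\mathbb R\,iN$. The group of $\mathfrak k$ is thus $\mathcal K\cdot\{e^{i\theta N}\}$, which is compact. We now use the theorem of Jurdjevic and Sussmann~\cite{JS}: if a set of elements generates the Lie algebra of a compact connected group, then every group element is a finite product of their exponentials with nonnegative times. This proves Theorem~\ref{th:1}.

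\subsection{Exchange in the thermodynamic limit}

A drive independent of $L$ cannot use $G_{L/2}$. We instead cut the chain into finite pieces and apply a $2\pi$ pulse to each piece. The cuts are made in a uniform superposition of positions, so translation symmetry is respected. The use of such markers is borrowed from symbolic dynamics~\cite{BLR}.

Call a maximal run of $a\ge2$ empty sites a \emph{hole} of length $a$. Call a maximal sequence of $k$ isolated excitations at spacing two a \emph{domain} of size $k$. An excitation is isolated if both its neighbors are empty, which is automatic under the blockade. A domain is even or odd according to its sublattice.

The construction has three scales: the hole length $\ell$, the mean domain size $\lambda$, and a cutoff $K=\Lambda\lambda+\ell$. We take $\ell$ large and odd, and take $\lambda/\ell$ and $\Lambda\ge7$ to be integers. Fix a smooth nonzero function $g\ge0$, supported in $[1,2]$ and symmetric about $3/2$, and set
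\begin{equation}\label{eq:f}
f_a=\zeta^{-1/2}g(a/\ell)^2,\qquad \sum_{a\ \rm odd}f_a^2=\sum_{a\ \rm even}f_a^2=1 .
\end{equation}
The two sums agree because $a\mapsto3\ell-a$ reverses parity, and the normalization $\zeta$ is of order $\ell$. The holes are created by
\begin{equation}
W=e^{B^\dagger-B},\qquad B^\dagger=\lambda^{-1/2}\sum_kf_{2k+1}G_k^\dagger\in\g .
\end{equation}
For an interval $I=[u,v]$ define
\begin{equation}
\ket{\chi_I}=\sum_{\substack{a+b+2k=v-u\\ \ell\le k\le K}}f_af_b\,\ket{1\,0^a\,(10)^{k-1}1\,0^b\,1},\qquad R_I=\ket{1\,0^{v-u-1}\,1}\bra{\chi_I}.
\end{equation}
Thus $R_I$ removes a whole domain lying between two short holes. With $R=\sum_IR_I$, our ideal drive is
\begin{equation}\label{eq:ideal}
U_{\rm id}=V^{-1}\C V,\qquad V=e^{-i\pi M}W,\qquad M=\tfrac12[R^\dagger,R].
\end{equation}

We first explain why $U_{\rm id}$ exchanges the N\'eel states. Take an auxiliary ring of length $2\nu\lambda$. Let $\mathcal S_n$ be the set of its blockaded configurations with exactly $n\ge1$ holes, of lengths $a_i\in[\ell,2\ell]$. Define the Rokhsar--Kivelson-type states~\cite{RK}
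\begin{equation}\label{eq:states}
\Psi_n(\alpha,\beta)=\sum_{\sigma\in\mathcal S_n}\alpha^{n_{\rm e}}\beta^{n_{\rm o}}\prod_{i=1}^n\frac{f_{a_i}}{\sqrt\lambda}\,\ket{\sigma},\qquad \Phi(\alpha,\beta)=e^{-\nu/2}\sum_{n\ge1}\Psi_n(\alpha,\beta),
\end{equation}
where $n_{\rm e}$ and $n_{\rm o}$ count the even and odd domains of $\sigma$. Appendix~\ref{app:B} proves, with error bounds, that
\begin{equation}\label{eq:steps}
W\ket{\Z}\simeq\Phi(1,0),\qquad e^{-i\pi M}\Phi(1,0)\simeq\Phi(0,-1),\qquad M\C\,\Phi(0,-1)\simeq0 .
\end{equation}
The first relation holds because dilute holes behave as bosons. The second holds because $M$ acts on each domain as the projector onto the symmetric combination of its two sublattice positions. The third holds because $\C$ gives the hole wave function an alternating sign, which makes it orthogonal to $\chi_I$. As a result, the backward half of the echo does not undo the exchange. The last factor $W^{-1}$ changes local occupations very little, so $U_{\rm id}\ket{\Z}$ is locally close to $\ket{\Z'}$.

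We next show that $M$ is close to an element of $\g$. Cut the infinite chain into blocks of $\ell$ sites. We say that a sum of local terms is $\Ob(\eta)$ if it can be written as $\sum_bA_b$, where $A_b$ is supported within distance $c\ell$ of block $b$ and $\|A_b\|\le c\eta$. The constant $c$ is independent of $\ell$ but may depend on $K/\ell$. Two sums are identified if they have the same commutator with every local observable. The commutator of an $\Ob(\eta)$ sum with an $\Ob(\eta')$ sum is $\Ob(\eta\eta')$.

For a smooth function $\varphi$ supported in $[1,2]$, consider the diagonal operator
\begin{equation}
D_\varphi=2\sum_{\rm holes}\varphi(a/\ell)-\sum_{\rm domains}\varphi(2m/\ell),
\end{equation}
where $a$ is the length of a hole and $m$ the size of a domain. It is $\Ob(1)$. Appendix~\ref{app:A} constructs $\tilde D_\varphi\in\g$ and proves
\begin{equation}\label{eq:blocks}
\tilde D_\varphi-D_\varphi=\Ob(\ell^{-1/2}),\qquad G\equiv\zeta^{-1}\sum_{k=\ell}^KG_k=\Ob(1).
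\end{equation}

The commutator with $D_\varphi$ multiplies each matrix element of $G$ by the change in $D_\varphi$. When a string with $k\ge\ell$ is inserted, the hole it destroys and the domain it ends up in are both too long to contribute. Only its two ends matter. An end adds $2\varphi(a/\ell)$ if it leaves a hole of length $a$, adds $\varphi(2m/\ell)$ if it joins a domain of size $m$, and otherwise adds nothing. For $\varphi=g^i$ the change is therefore the $i$th power sum $q_i$ of a list of at most four numbers. The list contains $g(a/\ell)$ \emph{twice} for each new hole, and $g(2m/\ell)$ \emph{once} for each joined domain.

By Newton's identities, the fourth elementary symmetric polynomial of this list is
\begin{equation}
e_4(q_1,\dots,q_4)=\tfrac1{24}\left(q_1^4-6q_1^2q_2+3q_2^2+8q_1q_3-6q_4\right).
\end{equation}
It vanishes unless the list has four entries, that is, unless both ends leave holes. In that case it equals $g(a/\ell)^2g(b/\ell)^2=\zeta f_af_b$. Writing $\mathrm{ad}_i=[D_{g^i},\,\cdot\,]$, we obtain the exact identity
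\begin{equation}
R^\dagger=e_4(\mathrm{ad}_1,\mathrm{ad}_2,\mathrm{ad}_3,\mathrm{ad}_4)\,G .
\end{equation}
Replacing each $D$ by $\tilde D$, in any fixed order, defines $\tilde R^\dagger\in\g$. By Equation~\ref{eq:blocks}, the Hermitian operator $\tilde M=\frac12[\tilde R^\dagger,\tilde R]$ satisfies
\begin{equation}\label{eq:Mtilde}
\tilde M\in\g,\qquad \tilde M-M=\Ob(\ell^{-1/2}).
\end{equation}

In summary, $V$ is approximated by evolutions generated by $\g$, and hence by a kicked sequence $V'$. The drive $U=V'^{-1}\C V'$ squares to one \emph{exactly}, whatever the quality of the approximation. The errors therefore need to be controlled for one period only. Appendix~\ref{app:C} does this uniformly in $L$ and completes the proof of Theorem~\ref{th:2}.

\section{Discussion and Conclusion}\label{sec:4}

We have shown that the imperfection of the static scars sets no limit on the subharmonic response of the driven PXP model. A uniform chemical potential can exchange the N\'eel states exactly on any even ring. With a drive independent of the size, it exchanges them with arbitrarily small error per site and keeps an exact revival at every even period. The proof does not use scar eigenstates at any point.

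The results have three limitations. First, the pulse sequences come from deeply nested commutators. We give no useful bound on their duration or on the number of switches, and we do not propose them for present experiments. Second, the error at odd periods in Theorem~\ref{th:2} is local. Any window of $w$ sites has fidelity at least $1-w\epsilon$ with $\ket{\Z'}$, but the global overlap may decay with $L$. Third, the infinite lifetime in the thermodynamic limit requires ideal kicks, and we make no claim of a stable time-crystalline phase.

It would be interesting to determine how the shortest possible period grows as $\epsilon\to0$, and whether $\epsilon=0$ can be reached on the infinite chain. Another open problem is to extend the construction to the van der Waals interaction, whose tails spoil the echo.

\appendix

\section{Bounds on string operators}\label{app:A}

All estimates in this appendix hold on the full qubit space. We use the Schur test in the following form. Suppose each term of a sum maps a configuration to a configuration or to zero, with a coefficient of modulus at most $\gamma$. If at most $N_{\rm in}$ terms act on any given input, and at most $N_{\rm out}$ terms produce any given output, then the norm of the sum is at most $\gamma\sqrt{N_{\rm in}N_{\rm out}}$.

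Let $\gamma_k$ be real coefficients with $|\gamma_k|\le\gamma$ that vanish unless $\ell/3\le k\le\kappa\ell$. We prove, with constants depending only on $\kappa$, that
\begin{equation}\label{eq:A1}
\sum_k\gamma_kG_k=\Ob(\gamma\ell),\qquad \Big(\sum_k\gamma_k[G_k^\dagger,G_k]\Big)_{\text{off-diagonal}}=\Ob(\gamma\ell^{3/2}).
\end{equation}
In both cases we keep the terms whose position $j$ lies in one block. Call a hole or domain \emph{long} if its length or size is at least $\ell/3$. Any configuration has only a bounded number of long holes and domains within reach of the block.

For the first bound, classify the action of $S_{j,k}$ by the number $s\in\{0,1,2\}$ of occupied sites among $j-2$ and $j+2k$. An occupied site ties that end of the string to an end of a long hole of the input. An empty site ties it to an end of a long domain of the output. Hence $N_{\rm in}\le c\ell^{2-s}$ and $N_{\rm out}\le c\ell^s$, and each class has norm at most $c\gamma\ell$. This gives $G=\Ob(1)$. It also gives $B=\Ob(\sqrt{\ell/\lambda})$, with a constant depending only on $g$.

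For the second bound, strings commute with each other's adjoints unless their offset $d$ satisfies $|d|\le2k-1$. The offset $d=0$ gives the diagonal part, and the terms with $d<0$ are adjoints of those with $d>0$. Two types of term remain.

\emph{Terms $S_{j+d,k}S_{j,k}^\dagger$ with $0<d\le2k-1$.} In the input, a long domain must end at $j+2k-2$. In the output, a long domain starts at $j+d$. Only $k$ and $d$ are free in either case, so $N_{\rm in},N_{\rm out}\le c\ell^2$. If site $j-2$ is empty, then $k$ is the size of the input domain, so $N_{\rm in}\le c\ell$. If it is occupied, then the output hole preceding $j+d$ has length $d+1$, so $N_{\rm out}\le c\ell$.

\emph{Terms $S_{j,k}^\dagger S_{j+d,k}$ with $0<d\le2k-1$.} These vanish for odd $d$. For even $d$, a long hole starts at $j+d-1$ in the input, and a long hole ends at $j+2k-1$ in the output. Again $N_{\rm in},N_{\rm out}\le c\ell^2$. If site $j+d+2k$ is occupied, then the input hole has length $2k+1$, so $N_{\rm in}\le c\ell$. If it is empty, then the output domain starting at $j+2k$ has size $d/2$, so $N_{\rm out}\le c\ell$.

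Each of the four classes has norm at most $c\gamma\ell^{3/2}$, which proves Equation~\ref{eq:A1}.

Now put $\varphi_k=\varphi(2k/\ell)$ and define
\begin{equation}
\tilde D_\varphi=\sum_kw_k[G_k^\dagger,G_k]\in\g,\qquad w_k=\varphi_{k+1}-2\varphi_k+\varphi_{k-1}.
\end{equation}
Since $|w_k|\le c\ell^{-2}$, its off-diagonal part is $\Ob(\ell^{-1/2})$. The diagonal part of $[G_k^\dagger,G_k]$ is the number of occurrences of the word $0^{2k+1}$ minus the number of occurrences of $0(10)^k$. A hole of length $a$ contains the first word $(a-2k)_+$ times, and a domain of size $m$ contains the second $(m-k+1)_+$ times. Summation by parts shows that $\sum_kw_k(y-k)_+$ is the linear interpolation of the sequence $\varphi_k$ at $y$. A hole therefore contributes $2\varphi(a/\ell)$ and a domain contributes $-\varphi(2m/\ell)$, each up to an error $c/\ell$. The error is zero unless $a$ or $2m$ lies in $[\ell-2,2\ell+2]$. The diagonal part is thus $D_\varphi+\Ob(\ell^{-1})$, and Equation~\ref{eq:blocks} follows.

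\section{Bound on the N\'eel exchange}\label{app:B}

We work on the auxiliary ring of length $2\nu\lambda$, with $\nu\ge12\Lambda$. Constants $c$ depend only on $g$, and constants $c_\nu$ also on $\nu$. We prove
\begin{equation}\label{eq:ring}
\|\Pi_jU_{\rm id}\ket{\Z}\|\le11(\nu+1)e^{-\Lambda/2}+c_\nu\big(\sqrt{\ell/\lambda}+\ell^{-2}\big).
\end{equation}

\emph{Counting.} Let $|\alpha|^2+|\beta|^2=1$. A configuration in $\mathcal S_n$ is specified by the positions $y_1,\dots,y_n$ of the last excitations of its domains and by the lengths of the holes that follow them. The positions fix the parity of each hole length. By Equation~\ref{eq:f}, the sum of $f_a^2$ over each hole length is then at most one. Each $y_i$ carries weight $|\alpha|^2/\lambda$ on even sites and $|\beta|^2/\lambda$ on odd sites, for a total of $\nu$. Hence
\begin{equation}\label{eq:norm}
\|\Psi_n(\alpha,\beta)\|^2\le\nu^n/n! .
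\end{equation}

Call a domain \emph{good} if its size lies in $[2\ell,K-\ell]$, and \emph{bad} otherwise. If the domain ending at $y_i$ is too short, another of the points lies in the $6\ell$ sites before $y_i$. If it is too long, none lies in the $2\Lambda\lambda$ sites before $y_i$. These windows carry the fractions $3\ell/(\nu\lambda)$ and $\Lambda/\nu$ of the total weight.

Let $A_i(\sigma)$ be the modulus of the amplitude of $\sigma$ in $\Phi(\alpha,\beta)$, after the factor $\alpha$ or $\beta$ of domain $i$ has been replaced by $1/\sqrt2$. The point $y_i$ still has total weight $\nu$. The Cauchy--Schwarz inequality and the same counting give
\begin{align}
\sum_\sigma\Big(\sum_{i\ \rm bad}A_i(\sigma)\Big)^2&\le e^{-\nu}\sum_{n\ge1}n^2\frac{\nu^n}{n!}\left[\Big(1-\frac\Lambda\nu\Big)^{n-1}+\frac{3n\ell}{\nu\lambda}\right]\nonumber\\
&\le\nu(\nu+1)e^{-\Lambda}+c_\nu\frac\ell\lambda\equiv\delta^2 .\label{eq:bad}
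\end{align}
If all domains $i$ are included, the bound is $\nu(\nu+1)$.

\emph{Creation of the holes.} Write $\Psi_n=\Psi_n(1,0)$, $\Psi_0=\ket{\Z}$ and $\Psi_{-1}=0$. Split $B$ and $B^\dagger$ into the classes $s=0,1,2$ of Appendix~\ref{app:A}.

The class $s=2$ of $B^\dagger$ makes a new hole inside a domain, and maps $\Psi_n$ exactly to $(n+1)\Psi_{n+1}$. The class $s=2$ of $B$ fills one hole completely. A configuration of $\Psi_{n-1}$ has between $\nu\lambda-cn\ell$ and $\nu\lambda$ places where that hole could have been. This class therefore maps $\Psi_n$ to $\nu\Psi_{n-1}$, up to an error $cn(\ell/\lambda)\|\Psi_{n-1}\|$.

For the classes $s=0,1$ acting on $\mathcal S_n$, the input and the output have at most $n+1$ holes, all of length at most $6\ell$. The counting of Appendix~\ref{app:A} gives $N_{\rm in}N_{\rm out}\le cn^2\ell^2$, and the coefficients are at most $c(\ell\lambda)^{-1/2}$. These classes contribute at most $cn\sqrt{\ell/\lambda}\,\|\Psi_n\|$.

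For $\Phi_z=e^{-\nu z^2/2}\sum_{n\ge0}z^n\Psi_n$ we have
\begin{equation}
(B^\dagger-B-\partial_z)\Phi_z=e^{-\nu z^2/2}\sum_{n\ge0}z^n\big[B^\dagger\Psi_n-(n+1)\Psi_{n+1}-B\Psi_n+\nu\Psi_{n-1}\big].
\end{equation}
By Equation~\ref{eq:norm}, this has norm at most $c_\nu\sqrt{\ell/\lambda}$ for $0\le z\le1$. Integrating over $z$ and dropping the term $n=0$ gives
\begin{equation}\label{eq:B1}
\|W\ket{\Z}-\Phi(1,0)\|\le e^{-\nu/2}+c_\nu\sqrt{\ell/\lambda}.
\end{equation}

\emph{Rotation of the domains.} The operator $R^\dagger$ needs a hole longer than $2\ell$, so it annihilates $\mathcal S_n$. After $R_I$ has acted on $\mathcal S_n$, the only such hole is the one in $I$. Hence $M=\frac12\sum_IR_I^\dagger R_I$ on $\mathcal S_n$, and $M$ preserves the span of $\mathcal S_n$.

The amplitude of $\sigma$ in $M\Phi(\alpha,\beta)$ is a sum over the domains $i$ of $\sigma$. The $i$th term sums over new lengths $a',b'$ of the two adjacent holes, with their outer ends fixed. This changes the size of the domain by at most $\ell$, so for a good domain the cutoff $\ell\le k\le K$ excludes nothing. The parity of $a'$ fixes both the sublattice of the domain and the parity of $b'$. For each sublattice, Equation~\ref{eq:f} gives $\sum f_{a'}^2f_{b'}^2=1$. The $i$th term is therefore the amplitude of $\sigma$ with the factor $\alpha$ or $\beta$ of domain $i$ replaced by $(\alpha+\beta)/2$. For a bad domain the term has modulus at most $A_i(\sigma)$, because $(|\alpha|+|\beta|)/2\le1/\sqrt2$.

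Take $\alpha=(e^{-it}+1)/2$ and $\beta=(e^{-it}-1)/2$. Then $|\alpha|^2+|\beta|^2=1$ and $i\dot\alpha=i\dot\beta=(\alpha+\beta)/2$. In $(M-i\partial_t)\Phi(\alpha,\beta)$ the good domains cancel exactly, and each bad domain contributes at most $2A_i(\sigma)$. Equation~\ref{eq:bad} gives
\begin{equation}\label{eq:B2}
\|e^{-i\pi M}\Phi(1,0)-\Phi(0,-1)\|\le2\pi\delta .
\end{equation}

\emph{The backward evolution.} In $\C\,\Phi(0,-1)$ all holes have odd length. The sum over $a',b'$ now contains the sign $(-1)^{k'}$, where $k'=(v-u-a'-b')/2$ is the new size of the domain. For a good domain the sum factorizes, up to an overall sign, into
\begin{equation}
\Big(\sum_{a\ \rm odd}(-1)^{(a-1)/2}f_a^2\Big)^2\le c\ell^{-2}.
\end{equation}
Here the alternating sum is bounded by the total variation of $f_a^2$, which is at most $c/\ell$. Bad domains are bounded as before. Thus $\|M\C\,\Phi(0,-1)\|\le\delta+c_\nu\ell^{-2}$, and
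\begin{equation}\label{eq:B3}
\|(e^{i\pi M}-1)\,\C\,\Phi(0,-1)\|\le\pi\delta+c_\nu\ell^{-2}.
\end{equation}

\emph{Local occupations.} In $\C\,\Phi(0,-1)$ all even sites are empty. Each hole covers at most $\ell$ of the $\nu\lambda$ odd sites, and the mean number of holes is at most $\nu$ by Equation~\ref{eq:norm}. Invariance under translation by two sites gives $\|\Pi_j\C\,\Phi(0,-1)\|^2\le\ell/\lambda$. Finally,
\begin{equation}
\|W\Pi_jW^{-1}-\Pi_j\|\le\|[B^\dagger-B,\Pi_j]\|\le c\sqrt{\ell/\lambda}
\end{equation}
by Appendix~\ref{app:A}. Adding these two errors to Equations~\ref{eq:B1}, \ref{eq:B2} and \ref{eq:B3} proves Equation~\ref{eq:ring}.

\section{Thermodynamic limit and pulse sequences}\label{app:C}

We use the Lieb--Robinson bound in the following form~\cite{LR,NSY}. Consider a chain of cells with a piecewise constant Hamiltonian. Let the terms within single cells be arbitrary, and let the coupling between adjacent cells have norm at most $c_0$, with no other couplings. If all terms reaching a cell at distance $\rho$ or more are deleted, the Heisenberg evolution of an observable $O$ in cell $0$ changes by at most $c\|O\|e^{v_0t-\rho}$. The constants $c$ and $v_0$ depend only on $c_0$.

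\emph{Coupling across a cut.} Take cells of $6\Lambda\lambda$ sites. Every term of $B$ and $M$ spans at most $4K+8\ell+1\le6\Lambda\lambda$ sites, and so touches at most two adjacent cells. We must show that $c_0$ is independent of $\ell$, $\lambda$ and $\Lambda$. For $B$ this was done in Appendix~\ref{app:A}.

For $M$, note that $R_I^\dagger$ and $R_{I'}$ commute if $I$ and $I'$ share at most an endpoint. For other pairs $I\ne I'$ we have $R_I^\dagger R_{I'}=0$, because distinct holes of one configuration are disjoint. For these pairs $R_{I'}R_I^\dagger$ acts only when the two hole--domain--hole patterns share a hole. Fix a cut and an input configuration, and sum the moduli of the matrix elements of the terms that cross the cut.
\begin{itemize}
\item For $R_I^\dagger R_I$ there are at most two choices of $I$, each with at most $\ell^2$ outputs and coefficients at most $c\ell^{-2}$.
\item For $R_IR_I^\dagger$ there is at most one choice of $I$, with coefficient $\langle\chi_I|\chi_I\rangle\le2$.
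\item For $R_{I'}R_I^\dagger$, the hole in $I$ either meets the cut or is the nearest hole on one side of it. There are at most $\ell^2$ ways to fill it, and then at most two choices of $I'$. The coefficients are at most $c\ell^{-2}$.
\end{itemize}
The total is bounded by a constant that depends only on $g$. The crossing part of $M$ is Hermitian, so this constant bounds its norm.

\emph{From the ring to the infinite chain.} The drive $U_{\rm id}$ is generated by $\pm i(B^\dagger-B)$, $\pm M$ and $N$ in the fixed total time $2+3\pi$. Compare the infinite chain with the ring of $2\rho$ cells, where $\rho\ge2$ and $\nu=6\rho\Lambda$. The truncated evolutions of $\Pi_0$ and $\Pi_1$ are the same in the two systems. By Equation~\ref{eq:ring}, on the infinite chain and for $j=0,1$,
\begin{equation}\label{eq:C1}
\bra{\Z}U_{\rm id}^\dagger\Pi_jU_{\rm id}\ket{\Z}\le ce^{-\rho}+\Big[11(6\rho\Lambda+1)e^{-\Lambda/2}+c_\nu\big(\sqrt{\ell/\lambda}+\ell^{-2}\big)\Big]^2 .
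\end{equation}
Choose first $\rho$, then $\Lambda$, and then $\lambda/\ell$, so that the right-hand side is below $\epsilon/4$ for all large $\ell$.

\emph{Replacing $M$ by $\tilde M$.} By Duhamel's formula, this replacement changes the evolved observable by at most $\int dt\,\|[\tilde M-M,\Pi_j(t)]\|$, where $\Pi_j(t)$ is evolved by a part of the ideal drive. By the Lieb--Robinson bound, $\Pi_j(t)$ has exponentially small tails in the number of cells. Each cell contains $6\Lambda\lambda/\ell$ blocks, a number that is now fixed. Equation~\ref{eq:Mtilde} therefore bounds the change by a constant times $\ell^{-1/2}$. Fix $\ell$ so that it is below $\epsilon/4$.

\emph{Kicked sequences.} Regard evolutions of the infinite chain as automorphisms of its observable algebra, and let convergence mean norm convergence on every local observable. The limits of kicked sequences form a closed group $\mathcal G$, by Equation~\ref{eq:echo}. Consider the translation-invariant finite-range Hamiltonians $A$ whose evolution lies in $\mathcal G$ at all real times. They include $\Hp$ and $N$. They are closed under real linear combinations and under $i[A,A']$, by the Trotter formula and the group commutator formula.

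Both formulas hold on the infinite chain by Chernoff's theorem~\cite{Chernoff}. It states that $E(t/r)^r$ converges strongly to a contraction semigroup as $r\to\infty$, provided the $E(t)$ are contractions, $E(0)=1$, and $E'(0)$ agrees with the generator on a core. For finite-range interactions the local observables form a core~\cite{BR}, and on them $E'(0)$ is found by Taylor expansion.

Every Hermitian element of $\g$ thus generates an evolution in $\mathcal G$. In particular $e^{-i\pi\tilde M}W$ is a limit of kicked sequences $V'$. Choose $V'$ so that $U=V'^{-1}\C V'$ reproduces the evolution of $\Pi_0$ and $\Pi_1$ within a further $\epsilon/4$. This is a kicked drive, and $U^2=1$ for every system size. Since it is one fixed finite sequence, the Lieb--Robinson bound makes its local expectation values on rings with $L\ge L_\epsilon$ agree with those of the infinite chain within $\epsilon/4$. Translation by two sites extends the bound to all $j$. This proves Equation~\ref{eq:main}.

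\emph{Pulses of finite height.} Replace each kick $e^{-i\theta N}$ by a pulse of height $\Delta_*$ and duration $\theta/\Delta_*$. The result is a square pulse drive with $\Delta_0=\Delta_m=\Delta_*/2$. On a local observable, each pulse converges to the corresponding kick as $\Delta_*\to\infty$. The evolution over $p$ periods therefore converges to $U^p$ for each $p\le p_0$. Choose $\Delta_*$ so that the error in $n_0$ and $n_1$ is below $\epsilon/2$ for all these $p$. Then take $L$ large enough that the ring and the infinite chain differ by less than $\epsilon/2$. This proves the last statement of Theorem~\ref{th:2}.

\begin{thebibliography}{99}
\bibitem{ETH} J. M. Deutsch, Phys. Rev. A \textbf{43}, 2046 (1991); M. Srednicki, Phys. Rev. E \textbf{50}, 888 (1994).
\bibitem{Serbyn} M. Serbyn, D. A. Abanin, and Z. Papi\'c, Nat. Phys. \textbf{17}, 675 (2021).
\bibitem{Bernien} H. Bernien \textit{et al.}, Nature \textbf{551}, 579 (2017).
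\bibitem{Turner} C. J. Turner, A. A. Michailidis, D. A. Abanin, M. Serbyn, and Z. Papi\'c, Nat. Phys. \textbf{14}, 745 (2018).
\bibitem{Choi} S. Choi \textit{et al.}, Phys. Rev. Lett. \textbf{122}, 220603 (2019).
\bibitem{Deng} W. Deng and Z.-C. Yang, arXiv:2305.11368.
\bibitem{Ljubotina} M. Ljubotina, B. Roos, D. A. Abanin, and M. Serbyn, PRX Quantum \textbf{3}, 030343 (2022).
\bibitem{Mizuta} K. Mizuta, K. Takasan, and N. Kawakami, arXiv:2004.04431.
\bibitem{Sugiura} S. Sugiura, T. Kuwahara, and K. Saito, arXiv:1911.06092.
\bibitem{Bluvstein} D. Bluvstein \textit{et al.}, Science \textbf{371}, 1355 (2021).
\bibitem{Hudomal} A. Hudomal, J.-Y. Desaules, B. Mukherjee, G.-X. Su, J. C. Halimeh, and Z. Papi\'c, Phys. Rev. B \textbf{106}, 104302 (2022).
\bibitem{Perciavalle} F. Perciavalle, F. Plastina, and N. Lo Gullo, arXiv:2602.02673.
\bibitem{Park} H. K. Park and S. Lee, \textit{Subharmonic Fidelity Revival in a Driven PXP model}, arXiv:2301.00020.
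\bibitem{Maskara} N. Maskara, A. A. Michailidis, W. W. Ho, D. Bluvstein, S. Choi, M. D. Lukin, and M. Serbyn, Phys. Rev. Lett. \textbf{127}, 090602 (2021).
\bibitem{Koyluoglu} N. U. K\"oyl\"uo\u{g}lu, N. Maskara, J. Feldmeier, and M. D. Lukin, arXiv:2408.02741.
\bibitem{Hu} H.-Y. Hu \textit{et al.}, arXiv:2508.19075.
\bibitem{Kraus} C. V. Kraus, M. M. Wolf, and J. I. Cirac, Phys. Rev. A \textbf{75}, 022303 (2007).
\bibitem{Jaksch} D. Jaksch \textit{et al.}, Phys. Rev. Lett. \textbf{85}, 2208 (2000).
\bibitem{JS} V. Jurdjevic and H. J. Sussmann, J. Differential Equations \textbf{12}, 313 (1972).
\bibitem{BLR} M. Boyle, D. Lind, and D. Rudolph, Trans. Amer. Math. Soc. \textbf{306}, 71 (1988).
\bibitem{RK} D. S. Rokhsar and S. A. Kivelson, Phys. Rev. Lett. \textbf{61}, 2376 (1988); I. Lesanovsky, Phys. Rev. Lett. \textbf{106}, 025301 (2011).
\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. \textbf{28}, 251 (1972).
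\bibitem{NSY} B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. \textbf{60}, 061101 (2019), Sec.~3.
\bibitem{Chernoff} P. R. Chernoff, J. Funct. Anal. \textbf{2}, 238 (1968).
\bibitem{BR} O. Bratteli and D. W. Robinson, \textit{Operator Algebras and Quantum Statistical Mechanics 2} (Springer, 1997), Sec.~6.2.1.
\end{thebibliography}
\end{document}
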